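\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The boson star equation with rough data]%
{The boson star equation with rough data:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr and Lenzmann proved that the boson star equation on $\R^3$ is locally well-posed in $H^s$ for $s>1/4$, and for $s>0$ if the data are radial. We give a short proof that needs no Bourgain spaces, bilinear restriction estimates or dyadic decompositions. It also covers the endpoint $s=1/4$. A separate brief argument shows that the flow map is not $C^3$ for any of the remaining exponents.
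\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sect:intro}
\noindent
This note concerns the Cauchy problem
\begin{equation}\label{eq:bs}
\begin{split}
i\partial_t u&=\sqrt{-\Delta+m^2}\,u-(|x|^{-1}\ast|u|^2)u,\qquad x\in\R^3,\\
u(0)&=\phi,
\end{split}
\end{equation}
where $m\geq0$ and $\sqrt{-\Delta+m^2}$ is the Fourier multiplier $E(\xi)=\sqrt{m^2+|\xi|^2}$. Known as the \emph{boson star equation}, it is the mean field limit of a large system of relativistic bosons of mass $m$ under Newtonian gravity \cite{ES07}.

Smooth solutions conserve their $L^2$ norm and the energy
\[
\frac12\int E(\xi)|\widehat u|^2\,d\xi-\frac14\int(|x|^{-1}\ast|u|^2)|u|^2\,dx,
\]
which is finite on $H^{1/2}$. When $m=0$, the dilations $\lambda^{3/2}u(\lambda t,\lambda x)$ preserve both the equation and the $L^2$ norm, so the critical Sobolev exponent is $s=0$.

Herr and Lenzmann \cite[Theorem 1.1]{HL14} proved local well-posedness in $H^s(\R^3)$ for $s>1/4$, and in the radial subspace $H^s_{rad}(\R^3)$ for $s>0$. Our purpose is to give a simpler proof of their theorem. We measure a function by the size of the potential it generates:
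\begin{equation}\label{eq:K}
\|f\|_K^2:=\sup_{y\in\R^3}\int_{\R^3}\frac{|f(x)|^2}{|x-y|}\,dx.
\end{equation}
This is the global Kato norm of $|f|^2$. Put
\[
U(t)=e^{-it\sqrt{-\Delta+m^2}},\qquad
N(f_1,f_2,f_3)=\big(|x|^{-1}\ast(f_1\overline{f_2})\big)f_3 .
\]
By a \emph{solution} of \eqref{eq:bs} on a compact interval $I\ni0$ we mean a function $u\in C(I;L^2)$ such that $\int_I\|u(t)\|_K^2\,dt<\infty$ and
\begin{equation}\label{eq:duhamel}
u(t)=U(t)\phi+i\int_0^tU(t-\tau)N(u,u,u)(\tau)\,d\tau .
\end{equation}
The integrability condition says that the potential $|x|^{-1}\ast|u|^2$ belongs to $L^1_tL^\infty_x$.

\begin{thm}\label{thm:lwp}
Let $m\geq0$, and suppose that either
\begin{enumerate}
\item[(i)] $\cH^s=H^s(\R^3)$ and $s\geq1/4$, or
\item[(ii)] $\cH^s=H^s_{rad}(\R^3)$ and $s>0$.
\end{enumerate}
Then \eqref{eq:bs} is locally well-posed in $\cH^s$. More precisely, for each $M>0$ there is $T=T(M,s,m)>0$ such that the following holds on $I=[-T,T]$ for all $\phi$ in the ball $\{\phi\in\cH^s:\|\phi\|_{H^s}<M\}$.
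\begin{enumerate}
\item[(a)] There is a solution $u\in C(I;\cH^s)$.
\item[(b)] Any two solutions with datum $\phi$ agree on their common interval.
\item[(c)] The map $\phi\mapsto u$ is real analytic from the ball to $C(I;\cH^s)$.
\item[(d)] If also $\phi\in H^\sigma$ for some $\sigma>s$, then $u\in C(I;H^\sigma)$.
\end{enumerate}
\end{thm}

Apart from the case $s=1/4$, this is the theorem of \cite{HL14}. The uniqueness class in (b) contains the one used there; see Remark~\ref{rem:xsb}.

Well-posedness for $s\geq1/2$ is due to Lenzmann \cite{L07}, who bounded the potential by Kato's inequality $\|f\|_K\ls\|f\|_{H^{1/2}}$. Cho and Ozawa \cite{CO06} went below $1/2$ with Strichartz estimates, and weighted $L^2$ estimates were applied to radial solutions in \cite{COSS09}; see also \cite{CN10}. The proof in \cite{HL14} works in Bourgain's spaces $X^{s,b}$. It imports frequency-localized Strichartz estimates of Klainerman--Tataru type and a radial bilinear estimate (see \cite{KT99,S08}), and it derives two separate trilinear estimates by analysing frequency interactions. Later work on related equations \cite{HT15,HY18} combines similar estimates with $U^p$ and $V^p$ spaces.

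We return to the older plan of bounding the potential in $L^1_tL^\infty_x$. Two observations make it work in the whole range. First, the norm $K$ does for $N$ what $L^\infty$ does for an ordinary product: at a fixed time,
\[
\|N(f,f,f)\|_{H^s}\ls\|f\|_K^2\|f\|_{H^s}\qquad\text{for every }s\geq0 .
\]
This comes from the Cauchy--Schwarz inequality, and it reduces both cases of the theorem to a bound for free waves in $L^2_tK$. Second, the Coulomb potential at a point is an average of integrals over the planes through that point. This reduces the bound for free waves to the simplest Strichartz estimate in one space dimension. For radial waves Plancherel's theorem is enough.

Several of the devices are borrowed. Integrals of $|u|^2$ over planes were exploited by Planchon and Vega \cite{PV09} for the Schr\"odinger equation. Freezing a transverse frequency and treating it as a mass is how Strichartz estimates on product spaces are obtained in \cite{TV12,HV16}. The radial bound is a form of the classical local smoothing estimate, and we use its usual proof, as in \cite{KPV91}. Norms built from $(V\ast|f|^2)^{1/2}$ with $V\geq0$ occur in the transference argument of \cite{HY18}. Our passage from $L^2$ to $H^s$ is an instance of nonlinear interpolation \cite{T72}.

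The second result says that neither range in Theorem~\ref{thm:lwp} can be enlarged. It plays no part in the proof of that theorem.

\begin{thm}\label{thm:ill}
Let $m\geq0$ and $T>0$, and suppose that either
\begin{enumerate}
\item[(i)] $\cH^s=H^s(\R^3)$ and $s<1/4$, or
\item[(ii)] $\cH^s=H^s_{rad}(\R^3)$ and $s\leq0$.
\end{enumerate}
Then no $C^3$ map from a neighbourhood of $0$ in $\cH^s$ to $C([0,T];\cH^s)$ agrees with the local flow of \eqref{eq:bs} on Schwartz data.
\end{thm}

Except for $s=0$ in (ii), this is \cite[Theorem 1.2]{HL14}. The two endpoints were left open in \cite{HL14}, and we are not aware of an earlier treatment of them. The sign of the nonlinearity is irrelevant in both proofs.

Section~\ref{sect:wp} contains the proof of Theorem~\ref{thm:lwp}, and Section~\ref{sect:ill} that of Theorem~\ref{thm:ill}.

\section{Well-posedness}\label{sect:wp}
\noindent
We use the unitary Fourier transform and write $\lb k\rb=(1+k^2)^{1/2}$. Implicit constants may depend on $m$ and on the Sobolev exponent. Besides basic functional analysis, we use three textbook facts.
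\begin{itemize}
\item \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{S93}: if $\Phi$ is smooth and real with $|\Phi''|\geq\mu>0$ on $[a,b]$, then $|\int_a^be^{i\Phi}|\leq8\mu^{-1/2}$.
\item \emph{The Hardy--Littlewood--Sobolev inequality} on $\R$ \cite[Theorem 4.3]{LL01}: $\iint|t-t'|^{-1/2}h(t)h(t')\,dt\,dt'\ls\|h\|_{L^{4/3}}^2$ for $h\geq0$.
\item \emph{Newton's theorem} \cite[Section 9.7]{LL01}: the mean of $|x-y|^{-1}$ over the sphere $|x|=r$ is $1/\max(r,|y|)$.
\end{itemize}

The norm \eqref{eq:K} is translation invariant. As a supremum of weighted $L^2$ norms, it obeys Minkowski's integral inequality, and by Fatou's lemma
\begin{equation}\label{eq:fatou}
\|f\|_K\leq\liminf_{n\to\infty}\|f_n\|_K\qquad\text{if }f_n\to f\text{ in }L^2 .
\end{equation}
In particular, $t\mapsto\|u(t)\|_K$ is measurable for $u\in C(I;L^2)$. We denote its $L^q(I)$ norm by $\|u\|_{L^q(I;K)}$.

\begin{dfn}\label{dfn:X}
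Let $\cH^s$ be as in Theorem~\ref{thm:lwp}, let $\delta=\min(s,\frac12)$, and let $I=[-T,T]$ with $0<T\leq1$. The space $X$ consists of all $u\in C(I;\cH^s)$ with
\[
\|u\|_X:=\sup_{t\in I}\|u(t)\|_{H^s}+T^{-\delta/2}\|u\|_{L^2(I;K)}<\infty .
\]
\end{dfn}

By \eqref{eq:fatou} and Fatou's lemma in $t$, the space $X$ is complete. For the same reason, it suffices to prove Lemmas~\ref{lem:gen} and~\ref{lem:rad} below for the dense class of data with $\widehat\phi\in C_c^\infty(\R^3\setminus\{0\})$.

We begin with a standard estimate for the Klein--Gordon equation on the line.

\begin{lem}\label{lem:1d}
Let $\kappa>0$, $g\in C_c^\infty(\R)$ and $v(t,r)=\int_\R e^{i(rk-t\sqrt{\kappa^2+k^2})}g(k)\,dk$. Then, with an absolute constant,
\[
\|v\|_{L^4_tL^\infty_r(\R\times\R)}^2\ls\kappa^{-3/2}\int_\R(\kappa^2+k^2)|g(k)|^2\,dk .
\]
\end{lem}

\begin{proof}
By scaling we may take $\kappa=1$. On $[-R,R]$ the phase $\Phi(k)=rk-t\lb k\rb$ satisfies $|\Phi''|\geq|t|\lb R\rb^{-3}$. Since $\lb k\rb^{-2}=\int_{|k|}^\infty2R\lb R\rb^{-4}\,dR$, van der Corput's lemma shows that $G(t,r):=\int e^{i\Phi(k)}\lb k\rb^{-2}\,dk$ obeys
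\[
|G(t,r)|\ls|t|^{-1/2}\int_0^\infty R\lb R\rb^{-4}\lb R\rb^{3/2}\,dR\ls|t|^{-1/2}.
\]
For $F\in C_c(\R^2)$, the Cauchy--Schwarz inequality in $k$ gives
\[
\Big|\int_{\R^2}vF\Big|^2\leq\|\lb k\rb g\|_{L^2}^2\int_{\R^4}G(t-t',r-r')F(t,r)\overline{F(t',r')}\,dt\,dr\,dt'\,dr' .
\]
By the Hardy--Littlewood--Sobolev inequality, the last integral is $\ls\|F\|_{L^{4/3}_tL^1_r}^2$. The claim follows by duality.
\end{proof}

Averaging over planes turns this into a three-dimensional estimate.

\begin{lem}\label{lem:gen}
For all $\phi\in H^{1/4}(\R^3)$,
\[
\|U(t)\phi\|_{L^4(\R;K)}\ls\|\phi\|_{H^{1/4}} .
\]
\end{lem}

\begin{proof}
For continuous $h\geq0$ and $y\in\R^3$ we have
\begin{equation}\label{eq:planes}
\int_{\R^3}\frac{h(x)}{|x-y|}\,dx=\frac1{2\pi}\int_{S^2}\int_{\omega^\perp}h(y+z)\,dz\,d\omega .
\end{equation}
Indeed, both sides integrate $h$ against a measure that is invariant under rotations about $y$ and gives mass $2\pi R^2$ to the ball $B(y,R)$.

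Let $u(t)=U(t)\phi$. For $\omega\in S^2$ and $\eta\in\omega^\perp$, the Fourier transform of $z\mapsto u(t,r\omega+z)$ on $\omega^\perp$, evaluated at $\eta$, is
\[
v_{\omega,\eta}(t,r)=(2\pi)^{-1/2}\int_\R e^{i(rk-t\sqrt{m^2+|\eta|^2+k^2})}\,\widehat\phi(k\omega+\eta)\,dk .
\]
Apply \eqref{eq:planes} to $h=|u(t)|^2$ and use Plancherel's theorem on each plane:
\begin{align*}
\|u(t)\|_K^2&=\sup_y\frac1{2\pi}\int_{S^2}\int_{\omega^\perp}|v_{\omega,\eta}(t,y\cdot\omega)|^2\,d\eta\,d\omega\\
&\leq\frac1{2\pi}\int_{S^2}\int_{\omega^\perp}\|v_{\omega,\eta}(t)\|_{L^\infty_r}^2\,d\eta\,d\omega .
\end{align*}
Now take the $L^2_t$ norm, and use Minkowski's inequality and Lemma~\ref{lem:1d} with $\kappa^2=m^2+|\eta|^2$. If $\theta$ is the angle between $\xi=k\omega+\eta$ and $\omega$, then $\kappa^2+k^2=E(\xi)^2$ and $\kappa\geq E(\xi)\sin\theta$. Hence
\[
\|u\|_{L^4(\R;K)}^2\ls\int_{\R^3}E(\xi)^{1/2}|\widehat\phi(\xi)|^2\Big(\int_{S^2}\frac{d\omega}{(\sin\theta)^{3/2}}\Big)d\xi .
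\]
The inner integral equals $2\pi\int_0^\pi(\sin\theta)^{-1/2}\,d\theta$, which is finite.
\end{proof}

For radial data any positive amount of regularity suffices.

\begin{lem}\label{lem:rad}
Let $0<s\leq\frac12$ and $0<T\leq1$. For all $\phi\in H^s_{rad}(\R^3)$,
\[
\int_{-T}^T\|U(t)\phi\|_K^2\,dt\ls T^s\|\phi\|_{H^s}^2 .
\]
\end{lem}

\begin{proof}
In the variables $r=|x|$ and $\rho=|\xi|$, the function $u(t)=U(t)\phi$ is given by
\[
ru(t,r)=\sqrt{2/\pi}\int_0^\infty e^{-itE(\rho)}\sin(r\rho)\,\widehat\phi(\rho)\,\rho\,d\rho .
\]
Take $E(\rho)$ as the variable of integration and apply Plancherel's theorem in $t$. For $r\leq1$ this gives
\[
\int_\R|ru(t,r)|^2\,dt=4\int_0^\infty\frac{E(\rho)}{\rho}\sin^2(r\rho)\,|\widehat\phi(\rho)|^2\rho^2\,d\rho\ls r^{2s}\|\phi\|_{H^s}^2,
\]
because $E(\rho)\leq\rho+m$ and $(1+m/\rho)\sin^2(r\rho)\leq(r\rho)^{2s}+mr$. By Newton's theorem, the supremum in \eqref{eq:K} is attained at $y=0$ when $f$ is radial. So for $0<R\leq1$,
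\[
\|u(t)\|_K^2\leq4\pi\int_0^R|ru(t,r)|^2\,\frac{dr}r+\frac{\|\phi\|_{L^2}^2}R .
\]
The integral of this over $[-T,T]$ is $\ls(R^{2s}+T/R)\|\phi\|_{H^s}^2$. Choose $R=T^{1/2}$.
\end{proof}

The nonlinear estimate involves neither time nor symmetry.

\begin{pro}\label{pro:tri}
Let $s\geq0$, and let $f_1,f_2,f_3\in H^s(\R^3)$ have finite $K$ norms. Then
\begin{equation}\label{eq:L2}
\|N(f_1,f_2,f_3)\|_{L^2}\leq\|f_j\|_{L^2}\prod_{l\neq j}\|f_l\|_K\qquad\text{for each }j=1,2,3,
\end{equation}
and
\begin{equation}\label{eq:Hs}
\|N(f_1,f_2,f_3)\|_{H^s}\ls\sum_{j=1}^3\|f_j\|_{H^s}\prod_{l\neq j}\|f_l\|_K .
\end{equation}
\end{pro}

\begin{proof}
Write $F=N(f_1,f_2,f_3)$ and $V_j=|x|^{-1}\ast|f_j|^2$, so that $V_j\leq\|f_j\|_K^2$. The Cauchy--Schwarz inequality gives $|F|^2\leq V_1V_2|f_3|^2$, which proves \eqref{eq:L2} for $j=3$. For $j=1$, bound $V_2$ by $\|f_2\|_K^2$ and use
\[
\int V_1|f_3|^2\,dx=\int|f_1|^2V_3\,dx\leq\|f_1\|_{L^2}^2\|f_3\|_K^2 .
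\]
The case $j=2$ is symmetric to $j=1$.

It remains to prove \eqref{eq:Hs} for $s>0$. Consider the tails $e_R(f)=\|\widehat f\|_{L^2(|\xi|>R)}$. By Fubini's theorem,
\begin{equation}\label{eq:tails}
\int|\xi|^{2s}|\widehat f(\xi)|^2\,d\xi=2s\int_0^\infty e_R(f)^2R^{2s-1}\,dR .
\end{equation}
Fix a smooth function $0\leq\chi\leq1$ that equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Define $g_j$ by $\widehat g_j(\xi)=\chi(\xi/R)\widehat f_j(\xi)$. Then $\|f_j-g_j\|_{L^2}\leq e_R(f_j)$. Moreover $\|g_j\|_K\ls\|f_j\|_K$, since $g_j$ is the convolution of $f_j$ with a kernel whose $L^1$ norm does not depend on $R$. The Fourier transform of $N(g_1,g_2,g_3)$ vanishes for $|\xi|>6R$, and
\begin{align*}
F-N(g_1,g_2,g_3)={}&N(f_1-g_1,f_2,f_3)+N(g_1,f_2-g_2,f_3)\\
&+N(g_1,g_2,f_3-g_3).
\end{align*}
Applying \eqref{eq:L2} to each term, with the difference placed in $L^2$, we get
\[
e_{6R}(F)\ls\sum_{j=1}^3e_R(f_j)\prod_{l\neq j}\|f_l\|_K .
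\]
Square this and integrate against $R^{2s-1}\,dR$. Together with \eqref{eq:tails} and \eqref{eq:L2}, this gives \eqref{eq:Hs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
In case (i), use Lemma~\ref{lem:gen} and H\"older's inequality in time. In case (ii), use Lemma~\ref{lem:rad} with exponent $\delta$. Either way,
\begin{equation}\label{eq:lin}
\|U(\cdot)\phi\|_X\leq A\|\phi\|_{H^s}\qquad\text{for all }\phi\in\cH^s,
\end{equation}
with $A$ independent of $T\leq1$. For $u_1,u_2,u_3\in X$ put $F=N(u_1,u_2,u_3)$ and
\[
J(u_1,u_2,u_3)(t)=i\int_0^tU(t)U(-\tau)F(\tau)\,d\tau .
\]
Both $N$ and $U$ preserve radial symmetry. By \eqref{eq:Hs} and the Cauchy--Schwarz inequality in time, $F\in L^1(I;\cH^s)$ with norm $\ls T^\delta\prod_j\|u_j\|_X$. Thus $J(u_1,u_2,u_3)\in C(I;\cH^s)$, and Minkowski's inequality and \eqref{eq:lin} give
\begin{equation}\label{eq:J}
\|J(u_1,u_2,u_3)\|_X\leq A\int_I\|F(\tau)\|_{H^s}\,d\tau\leq BT^\delta\prod_{j=1}^3\|u_j\|_X,
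\end{equation}
with $B=B(s,m)$.

\emph{Part (a).} Choose $T\leq1$ with $3BT^\delta(2AM)^2\leq\frac12$. By \eqref{eq:J}, the map $u\mapsto J(u,u,u)$ has Lipschitz constant at most $\frac12$ on the ball $\|u\|_X\leq2AM$, and it vanishes at $0$. Hence $u\mapsto U(\cdot)\phi+J(u,u,u)$ is a contraction of this ball. Its fixed point solves \eqref{eq:duhamel} and satisfies
\begin{equation}\label{eq:size}
\|u\|_X\leq2A\|\phi\|_{H^s}.
\end{equation}

\emph{Part (b).} If $u$ and $w$ are solutions with the same datum, then \eqref{eq:L2} yields
\[
\|u(t)-w(t)\|_{L^2}\leq\Big|\int_0^t\big(\|u(\tau)\|_K+\|w(\tau)\|_K\big)^2\|u(\tau)-w(\tau)\|_{L^2}\,d\tau\Big| .
\]
So $u=w$ by Gronwall's lemma.

\emph{Part (c).} The map $(\phi,u)\mapsto u-U(\cdot)\phi-J(u,u,u)$ is a continuous polynomial from $\cH^s\times X$ to $X$, regarded as real Banach spaces. At the fixed point, its derivative in $u$ differs from the identity by an operator of norm at most $\frac12$, so it is invertible. The analytic implicit function theorem gives a local analytic branch of solutions, which by (b) is the map $\phi\mapsto u$.

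\emph{Part (d).} Apply (a) and (b) with $\sigma$ in place of $s$. They show that if $u(t_0)\in H^\sigma$, then $u$ is continuous in $H^\sigma$ on $I\cap[t_0-T',t_0+T']$, where $T'>0$ depends only on $\sigma$, $m$ and a bound for $\|u(t_0)\|_{H^\sigma}$. On any subinterval containing $0$ on which $u$ is continuous in $H^\sigma$, estimate \eqref{eq:Hs} and Gronwall's lemma give
\[
\|u(t)\|_{H^\sigma}\leq\|\phi\|_{H^\sigma}\exp\big(C_\sigma\|u\|_{L^2(I;K)}^2\big).
\]
This bound does not depend on the subinterval, so finitely many steps cover $I$.
\end{proof}

\begin{rem}\label{rem:xsb}
In \cite{HL14} uniqueness is obtained in $X^{s,b}$, or in its radial subspace, with $b>\frac12$. The norm of that space is equivalent to $\|\lb\tau\rb^bg(\tau)\|_{L^2_\tau H^s}$, where $g$ is the Fourier transform in time of $U(-t)u(t)$. Hence $g\in L^1_\tau H^s$ and
\[
u(t)=(2\pi)^{-1/2}\int_\R e^{it\tau}U(t)g(\tau)\,d\tau .
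\]
By \eqref{eq:lin} and Minkowski's inequality, the restriction of $u$ to $I$ lies in $X$. So (b) implies the uniqueness statement of \cite{HL14}, and the two constructions give the same solutions.
\end{rem}

\section{Ill-posedness}\label{sect:ill}
\noindent
Like \cite{HL14}, we follow \cite{B97,MST01} in testing the third derivative of the flow, and our data are smooth versions of those in \cite{HL14}. We pair the cubic term with the free wave itself, which leaves only a positive integral to estimate.

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
Suppose that such a map exists. After decreasing $T$, we may assume that the construction of Section~\ref{sect:wp} applies on $[-T,T]$ to the unit ball of $H^1$. Let $\lambda\geq4$, let $\widehat\phi\in C_c^\infty$ be supported in $\{\lambda/2\leq|\xi|\leq2\lambda\}$ with $\|\phi\|_{L^2}=1$, and take $\phi$ radial in case (ii). Put $v(t)=U(t)\phi$.

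By \eqref{eq:J} and \eqref{eq:size}, the solution with datum $\varepsilon\phi$ equals $\varepsilon v+\varepsilon^3J(v,v,v)+O(\varepsilon^5)$ in $C([0,T];H^1)$ as $\varepsilon\to0$. The third derivative of the map at $0$ in the direction $\phi$ is therefore $6J(v,v,v)$. It follows that $\|J(v,v,v)(T)\|_{H^s}\ls\|\phi\|_{H^s}^3$, uniformly in $\phi$ and $\lambda$. Pairing with $v(T)$, we obtain
\begin{equation}\label{eq:test}
\int_0^TD(t)\,dt\ls\|\phi\|_{H^s}^3\|\phi\|_{H^{-s}}\ls\lambda^{2s},
\end{equation}
where
\[
D(t)=\iint\frac{|v(t,x)|^2|v(t,y)|^2}{|x-y|}\,dx\,dy .
\]
Let $a\in\R^3$. Since $|v(t,x)|^2\,dx$ is a probability measure, Jensen's inequality and Plancherel's theorem give, for $t\geq0$,
\begin{equation}\label{eq:spread}
\begin{split}
D(t)^{-1}&\leq\iint|x-y|\,|v(t,x)|^2|v(t,y)|^2\,dx\,dy\leq2\|(x-ta)v(t)\|_{L^2}\\
&\leq2\|\nabla\widehat\phi\|_{L^2}+2t\|(\nabla E-a)\widehat\phi\|_{L^2}.
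\end{split}
\end{equation}
Fix a smooth radial function $\psi$ supported in $\{\frac12\leq|\xi|\leq1\}$ with $\|\psi\|_{L^2}=1$.

\emph{Case (i).} Take $\widehat\phi(\xi)=\lambda^{-3/4}\psi(\lambda^{-1/2}(\xi-\xi_0))$ and $a=\nabla E(\xi_0)$, where $|\xi_0|=\lambda$. The Hessian of $E$ has norm at most $1/|\xi|$, so $|\nabla E-a|\ls\lambda^{-1/2}$ on the support of $\widehat\phi$. By \eqref{eq:spread}, $D(t)\gs\lambda^{1/2}$ on $[0,T]$. Then \eqref{eq:test} gives $T\lambda^{1/2}\ls\lambda^{2s}$, which fails for large $\lambda$ because $s<1/4$.

\emph{Case (ii).} Take $\widehat\phi(\xi)=\lambda^{-3/2}\psi(\xi/\lambda)$ and $a=0$. Since $|\nabla E|\leq1$, estimate \eqref{eq:spread} gives $D(t)\gs(\lambda^{-1}+t)^{-1}$. Then \eqref{eq:test} gives $\log(1+\lambda T)\ls\lambda^{2s}$, which fails for large $\lambda$ because $s\leq0$.
\end{proof}

\end{document}
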